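# Current distribution in the conserved Manna sandpile without a closure scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-integrated bond current in the one-dimensional conserved Manna sandpile directly from the toppling rules. Its variance was previously calculated by truncating the hierarchy of correlation functions. In the limit of high density $\rho$, we obtain its entire large-deviation function, which is explicit and non-Gaussian. We also prove a central limit theorem, whose variance at time $T$ is $\rho\sqrt{8T/3\pi}$ in the subdiffusive regime. At every fixed density above one where the activity has a finite, positive derivative, we prove that the closure gives the exact curvature of the scaled cumulant generating function. Near criticality, we derive an exact inequality between current fluctuation and toppling roughness. Under standard finite-size scaling, it rules out the proposed growth exponent $1/2-\mu$ and requires at least $1-2\mu$.

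## I. Introduction

Conserved sandpiles are among the simplest systems with an absorbing phase transition. In the Manna sandpile [1,2], a site holding two or more particles sends two of them to randomly chosen neighbors. On a ring, activity persists above a density $\rho_c\approx0.949$. The dynamics violates detailed balance and the steady-state measure is unknown, which makes time-dependent fluctuations difficult to calculate.

Mukherjee and Pradhan [3] approached this problem by replacing the gradient of the local activity with $a'(\rho)$ times the gradient of the local mass, where $a(\rho)$ is the density of active sites. For the current $Q$ across one bond up to time $T$, on a ring of $L$ sites, this closure gives

$$\langle Q^2\rangle\simeq 2a\sqrt{T/\pi a'},\qquad 1\ll T\ll L^2. \tag{1}$$

Inserting critical scaling into the prefactor, they proposed that near criticality $\langle Q^2\rangle=L^{\alpha z}\mathcal G(T/L^z)$, with

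$$\alpha=\tfrac12-\mu,\qquad \mu=\frac{\beta+1}{2\nu_\perp z}. \tag{2}$$

Here $\beta$, $\nu_\perp$ and $z$ are the order-parameter, correlation-length and dynamic exponents. A similar scheme was later applied to the Oslo model [4].

Equation (1) also follows if one assumes macroscopic fluctuation theory [5,6] with the transport coefficients of Ref. [7]. The usual justification of that theory [8], however, starts from known invariant measures. Rigorous work on stochastic sandpiles and activated random walks has mainly concerned the absorbing transition and the stationary density [9–11]. To our knowledge, Eq. (1) has not been derived in any form without an uncontrolled assumption, and the non-Gaussian statistics of $Q$ have not been calculated.

In this paper we use no closure. The ring carries $N=\rho L$ particles, and the first three results refer to its steady state. Let $B$ be a centered Gaussian variable of variance $3\tau$, and let $\omega$ be independent of it and uniform on $[0,1]$.

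1. *Full current distribution at high density:* Let $T=\tau N^2$ with $\tau$ fixed, and let $L,\rho\to\infty$ in any manner. For every $v>0$,
$$-\frac1L\ln \mathbb P(Q>vN)\to I_\tau(v)=-\frac32\min_\lambda\ln\big\langle e^{\lambda\lfloor\omega+B-v\rfloor}\big\rangle . \tag{3}$$

2. *Variance at high density:* If in addition $\rho\ge L^2$, then $Q/\rho\sqrt L$ converges, in law and with all its moments, to a centered Gaussian. Its variance is
$$\lim\frac{\langle Q^2\rangle}{\rho^2L}=\frac23\,\mathrm{Var}\lfloor\omega+B\rfloor . \tag{4}$$

3. *Current and mass fluctuations at finite density:* Let $N/L\to\bar\rho>1$ and $T=\tau L^2$. Write $\bar a=a(\bar\rho)$, and suppose that $D=a'(\bar\rho)$ exists with $0<D<\infty$. Then
$$\lim_{\lambda\to0}\lim_{L\to\infty}\frac{2\ln\langle e^{\lambda Q}\rangle}{\lambda^2L}=\mathcal V(\tau)=2\bar a\int_0^\tau d\sigma\sum_{q\in2\pi\mathbb Z}e^{-Dq^2\sigma}. \tag{5}$$
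The inner limit may be either the upper or the lower one. With the excess mass in $\lfloor xL\rfloor$ consecutive sites in place of $Q$, the limit is $x(1-x)\bar a/D$.

4. *Current fluctuation near criticality:* Let $U$ be the mean number of topplings per site up to time $T$, and let $W$ be the spatial root-mean-square deviation of that number. For every $L$, $T$ and rotation-invariant initial state,
$$\langle Q^2\rangle^{1/2}\ge\frac4L\Big(W-\sqrt{UL/6}\Big). \tag{6}$$
Under standard finite-size scaling this gives $\alpha\ge1-2\mu$, twice the value in Eq. (2).

Equations (3), (4) and (6) are unconditional. Equation (5) assumes only that the prefactor in Eq. (1) is finite and nonzero. It concerns the variance defined with the thermodynamic limit taken first, as for a susceptibility. We do not prove convergence of the ordinary variance at fixed density.

Several ingredients come from earlier work. The correspondence between mass transport and single-file motion is well known [12], and has been noted for the Oslo model [13]. The tracer statistics of a Brownian file were obtained in Refs. [14,15]. Our counting argument and logarithmic transformation follow Refs. [14,16,17]. For Eq. (5) we combine Fritz's energy method [18], Minty's monotonicity argument [19] and a superexponential estimate in the spirit of Ref. [8]. The required monotonicity comes from the abelian property [9], through a comparison of two densities suggested by Ref. [10] and a site-by-site construction suggested by Ref. [11].

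The paper is organized as follows. Section II A defines the model. Sections II B, II C and II D treat high density, finite density and the critical region. We summarize in Sec. III. The appendices prove the estimate used in Sec. II C.

## II. Current fluctuations

### A. Model and definitions

Site $i$ holds $m_i$ particles. It is active, $\hat a_i=1$, if $m_i\ge2$, and otherwise $\hat a_i=0$. An active site topples at rate one, sending $\xi$ particles to the right and $2-\xi$ to the left, where $\xi=0,1,2$ with probabilities $\frac14,\frac12,\frac14$. For $\rho>1$ there is no absorbing configuration. By a steady state we mean any rotation-invariant stationary law.

Let $Q_i(t)$ be the net number of particles that have crossed the bond $(i,i+1)$, so that $Q=Q_0(T)$. Let $u_i(t)$ count the topplings at $i$, and let $M_i(t)$ be the sum of $\xi-1$ over them. The $M_i$ are orthogonal martingales with $\langle M_i^2\rangle=\langle u_i\rangle/2$, and

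$$Q_i=u_i-u_{i+1}+M_i+M_{i+1}. \tag{7}$$

Define heights by $H_i-H_{i-1}=m_i$, $H_{i+L}=H_i+N$ and $H_i(t)=H_i(0)-Q_i(t)$. The heights are ordered, and a toppling at $i$ acts as

$$H_i\to H_i-\xi,\qquad H_{i-1}\to H_{i-1}+2-\xi . \tag{8}$$

Let $h_i$ be $H_i-\rho i$ minus its spatial mean, so that $|h_i|\le N$. Since $\langle\xi^2\rangle=3/2$, the generator $\mathcal L$ satisfies

$$\mathcal L\sum_ih_i^2=\sum_i\hat a_i\,[\,3-2/L-2(m_i-\rho)\,]. \tag{9}$$

In a steady state this gives the finite-size form of a sum rule found in Ref. [3],

$$\langle(m_i-\rho)\hat a_i\rangle=(3/2-1/L)\langle\hat a_i\rangle . \tag{10}$$

For each $\rho>1$, let $a(\rho)$ be any limit point of $\langle\hat a_i\rangle$ as $L\to\infty$. Appendix A shows that $a$ is nondecreasing, so the choice matters only at its discontinuities. Because $m_i\hat a_i=m_i-\delta_{m_i,1}$, Eq. (10) implies

$$\frac{\rho-1}{\rho+1/2}\le a(\rho)\le\frac{\rho}{\rho+3/2}. \tag{11}$$

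We shall often use the exponential martingale. If $F$ jumps by $\delta_iF$ when $i$ topples, and otherwise changes at rate $\dot F$, then

$$\exp\Big\{F(t)-F(0)-\int_0^t\Big[\dot F+\sum_i\hat a_i\langle e^{\delta_iF}-1\rangle_\xi\Big]dt'\Big\} \tag{12}$$

has mean one. Its maximum exceeds $e^x$ with probability at most $e^{-x}$. Below, $c$ and $C$ are positive constants independent of $L$, which may change from line to line.

### B. Current distribution at high density

In this section time is measured by $\sigma=t/N^2$, and constants are also independent of $\rho$.

#### 1. Inactive sites

Let $N_0(\sigma)$ be the number of inactive sites. Each holds at most one particle, so $\sum_i\hat a_i(m_i-\rho)\ge(\rho-1)N_0$.

The function $F=N^{-2}\sum_ih_i^2$ lies in $[0,L]$. By Eq. (9), its drift is at most $3L-2(\rho-1)N_0$. It makes jumps of size $O(1/N)$ at rate at most $LN^2$. Applying Eq. (12) to $\theta F$, with $0\le\theta\le1$, gives

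$$\Big\langle\exp\Big[2\theta(\rho-1)\int_0^1N_0\,d\sigma\Big]\Big\rangle\le e^{C\theta L}.$$

Jensen's inequality over unit time intervals then yields

$$\ln\Big\langle\exp\Big[\gamma\int_{-\infty}^\tau e^{c\sigma}N_0\,d\sigma\Big]\Big\rangle\le\frac{C\gamma L}{\rho},\qquad0\le\gamma\le c\rho . \tag{13}$$

#### 2. A closed equation for the heights

Regard $X_i=H_i/N$ as positions of particles in a single file. Consider $F=\sum_{i=1}^Lf(X_i,\sigma)$, where $f'$ has period one and

$$\partial_\sigma f+\tfrac32f''+f'^2=0 . \tag{14}$$

This equation says that $e^{2f/3}$ solves a backward heat equation. Write $f_i'=f'(X_i)$, and similarly for $f''_i$. Using Eq. (8) and $\langle\xi(2-\xi)\rangle=1/2$, we find

$$
\begin{aligned}
N^2\langle e^{\delta_iF}-1\rangle_\xi={}&-N(f_i'-f_{i-1}')+\tfrac34(f_i''+f_{i-1}'')+\tfrac12(f_i'^2+f_{i-1}'^2)\\
&+\tfrac14(f_i'-f_{i-1}')^2+O(\Gamma/N).
\end{aligned}\tag{15}
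$$

Here $\Gamma=\|f'''\|+\|f'\|\|f''\|+\|f'\|^3$, with supremum norms.

First sum Eq. (15) over all sites, as if all were active. The first term telescopes to zero. The next two cancel $\sum_i\partial_\sigma f$ by Eq. (14). Since the $X_i$ are ordered, the fourth sums to at most $(\int_0^1|f''|)^2$.

It remains to remove the inactive sites. At such a site $X_i-X_{i-1}\le1/N$, so even the first term of Eq. (15) is bounded by $\|f''\|$. The integrand $\mathcal R$ in Eq. (12), per unit $\sigma$, therefore obeys

$$|\mathcal R|\le C\Big[(\|f''\|+\|f'\|^2)N_0+\Big(\int_0^1|f''|\Big)^2+\frac{\Gamma}{\rho}\Big]. \tag{16}$$

The hierarchy thus closes in these variables, with an error controlled by Eq. (13).

#### 3. Generating function

Introduce the counting variable

$$K(x,v)=\sum_{i=1}^L\big[\lfloor x-X_i(\tau)\rfloor-\lfloor x+v-X_i(0)\rfloor\big].$$

Because the order of the particles is preserved, its positive part is

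$$K(x,v)_+=\#\{i\in\mathbb Z:\ X_i(\tau)\le x<X_i(0)-v\}. \tag{17}$$

Let $\phi$ be the floor function smoothed over a distance $\epsilon\ge1/L$, and let $K_\epsilon$ be $K$ with $\phi$ in place of the floor. Then

$$K_\epsilon(x-\epsilon,v+2\epsilon)\le K(x,v)\le K_\epsilon(x+\epsilon,v-2\epsilon). \tag{18}$$

Solve Eq. (14) backward from $f(y,\tau)=\lambda\phi(x-y)$. At $\sigma=0$, subtract $\lambda\phi(x+v-y)$, which makes $f$ periodic. Continue backward to $\sigma=-L$, and fix the additive constant of the heights at that time. In the past, $f$ converges exponentially to the constant

$$\Lambda_\epsilon(\lambda,v)=\tfrac32\ln\Big\langle\exp\Big\{\tfrac23\lambda\,[\phi(\omega+B)-\phi(\omega+v)]\Big\}\Big\rangle .$$

Equation (12) therefore gives

$$\big\langle e^{\lambda K_\epsilon-\int\mathcal R\,d\sigma}\big\rangle=e^{L\Lambda_\epsilon+o(1)} .$$

For bounded $\lambda$, the heat kernel gives $\|\partial_y^jf\|\le C|\lambda|\epsilon^{-j}e^{c\sigma}$ for $j=1,2,3$. It also gives $\int_0^1|f''|\le C|\lambda|e^{c\sigma}\max\{1,(\epsilon^2+\sigma')^{-1/2}\}$, where $\sigma'$ is the time remaining until the next of the instants $0$ and $\tau$.

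We insert these bounds in Eq. (16), and use Eq. (13) with Hölder's inequality. For every fixed $p>1$, provided $|\lambda|\epsilon^{-2}\ll\rho$, we obtain

$$pL\Lambda_\epsilon(\lambda/p,v)-\mathcal E\le\ln\langle e^{\lambda K_\epsilon}\rangle\le\frac Lp\Lambda_\epsilon(p\lambda,v)+\mathcal E, \tag{19}$$

$$\mathcal E=C_p\Big[\frac{|\lambda|L}{\epsilon^2\rho}+\lambda^2\ln\frac1\epsilon\Big]+o(1).$$

The estimate is uniform in $x$ and $v$.

#### 4. Large deviations

Let $L,\rho\to\infty$ in Eq. (19), then $p\to1$ and $\epsilon\to0$. The variable $\lfloor\omega+B\rfloor-\lfloor\omega+v\rfloor$ has the same law as $\lfloor\omega+B-v\rfloor$. Equation (18) therefore gives

$$\frac1L\ln\langle e^{\lambda K}\rangle\to\tfrac32\ln\big\langle e^{\frac23\lambda\lfloor\omega+B-v\rfloor}\big\rangle .$$

This limit is finite and differentiable for all $\lambda$, with slope $-v$ at zero. By the Gärtner–Ellis theorem [20], $K/L$ obeys a large-deviation principle whose rate is the Legendre transform of the limit. In particular, $\mathbb P(K\ge1)=e^{-LI_\tau(v)+o(L)}$.

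By Eq. (17), $K(0,v)\ge1$ implies $Q_i>vN$ for one of the $L$ bonds. Conversely, $Q>(v+\epsilon)N$ implies $K(x,v)\ge1$ for some $x$ in a grid of $1/\epsilon$ points. Rotation invariance and the continuity of $I_\tau$ now prove Eq. (3). The negative tail follows by reflection.

#### 5. Variance

Suppose $\rho\ge L^2$. Take $\epsilon=L^{-2/3}$, $\lambda=\kappa/\sqrt L$ and $v=w/\sqrt L$. Then $\mathcal E=O(L^{-1/6})+o(1)$, and the shifts in Eq. (18) are $o(L^{-1/2})$. Expanding in $\lambda$ gives

$$L\Lambda_\epsilon\to-\kappa w+\tfrac13\kappa^2\,\mathrm{Var}\lfloor\omega+B\rfloor .$$

Hence, uniformly in $x$, $K/\sqrt L$ converges to a Gaussian with mean $-w$ and the variance in Eq. (4). The same expansion gives $\langle e^{K/\sqrt L}\rangle\le Ce^{-w}$ for all $w$.

Integrating Eq. (17) over one period in $x$, we obtain the exact identity

$$\Big\langle\Big(\frac Q{\rho\sqrt L}-w\Big)_+\Big\rangle=\int_0^1dx\,\Big\langle\frac{K(x,w/\sqrt L)_+}{\sqrt L}\Big\rangle .$$

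The right side converges to its Gaussian value for every $w$, and is bounded by $Ce^{-w}$. The same holds for $-Q$. This proves convergence in law and of all moments, and hence Eq. (4).

#### 6. Subdiffusive regime

Now let $\tau\to0$ in the limiting formulas. Put $v=y\sqrt{3\tau}$ and

$$g(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}-\frac y2\,\mathrm{erfc}\frac{y}{\sqrt2}.$$

Up to exponentially small terms, $\lfloor\omega+B-v\rfloor$ equals $\pm1$ with probability $\sqrt{3\tau}\,g(\pm y)$ and is zero otherwise. Equations (4) and (3) become

$$\langle Q^2\rangle\simeq\rho\sqrt{\frac{8T}{3\pi}}, \tag{20}$$

$$-\ln\mathbb P\big(Q>y\sqrt{3T}\big)\simeq\frac{3\sqrt{3T}}{2\rho}\Big[\sqrt{g(-y)}-\sqrt{g(y)}\Big]^2 . \tag{21}$$

Equation (20) agrees with Eq. (1) for $a\simeq1-3/2\rho$. Equation (21) crosses over from a Gaussian center to the exponential tail $e^{-3Q/2\rho}$, which a two-point closure cannot describe. It has the form found for a tracer in a Brownian file [14,15], but with density $3/2\rho$ in place of the actual density $1/\rho$ of the heights. The factor $3/2$ arises because the two heights moved by a toppling are correlated.

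### C. Current and mass fluctuations at finite density

From now on $\sigma=t/L^2$, and $\iint$ denotes integration over $x=i/L$ and $\sigma$. Constants may depend on $\bar\rho$.

Let $y_i=h_i/L$. Following Ref. [3], separate the fluctuating part of the current,

$$\mathcal N_i(t)=Q_i(t)-\int_0^t(\hat a_i-\hat a_{i+1})\,dt' .$$

This is a martingale. Let $\Pi$ project on the Fourier modes $e^{\mathrm iqx}$ with $|q|\le2\pi n$, and let $\Pi'$ be $\Pi$ without the zero mode. We compare $y$ with the stationary solution of

$$d\bar y=D\,\Delta\bar y\,dt-L^{-1}\Pi'\,d\mathcal N , \tag{22}$$

where $\Delta$ is the lattice Laplacian. This is the linear closure, driven by the true microscopic noise.

The appendices prove the following estimate. *Given $\eta>0$, take $n$ large enough and then $s>0$ small enough. Outside an event of probability $e^{-s^2L+o(L)}$,*

$$\max_i|y_i(0)-\bar y_i(0)|\le\eta s . \tag{23}$$

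*Outside the same event, the integral of $\hat a-\bar a$ against a fixed piecewise continuous function over $-1\le\sigma\le0$ is at most $C_ns$ in absolute value.* By stationarity, both statements hold at any other time.

The current is $Q=L[y_0(0)-y_0(T)]+L^{-1}\sum_i\mathcal N_i(T)$. Let $\bar Q$ be the same expression with $\bar y$ in place of $y$. Solving Eq. (22) gives $\bar Q=L^{-1}\sum_i\int\psi\,d\mathcal N_i$, where the kernel converges as $L\to\infty$ to

$$\psi=\sum_{|q|\le2\pi n}\cos(qx)\big[e^{-Dq^2(\tau-\sigma)}\mathbb 1_{\sigma<\tau}-e^{Dq^2\sigma}\mathbb 1_{\sigma<0}\big].$$

One toppling changes $\bar Q$ by an amount with mean square $[2\psi^2+o(1)]/L^2$. Equation (12) thus gives

$$\Big\langle\exp\Big(\lambda\bar Q-\lambda^2L\iint\hat a\,\psi^2\Big)\Big\rangle=e^{o(L)} .$$

The integral is bounded, and $\psi$ decays exponentially in the past. By the second part of the estimate, the integral is arbitrarily close to $\bar a\iint\psi^2$ outside an event of probability $e^{-s^2L+o(L)}$, when $s$ is small.

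We let $\lambda\to0$ before $s\to0$ and use Hölder's inequality as in Eq. (19). The left side of Eq. (5), with $\bar Q$ in place of $Q$, then equals

$$2\bar a\iint\psi^2=2\bar a\int_0^\tau d\sigma\sum_{|q|\le2\pi n}e^{-Dq^2\sigma}.$$

It remains to restore $Q$. For fixed $p$ and small $\lambda$, Eq. (23) gives

$$\limsup_L\frac1L\ln\big\langle e^{p\lambda L|y_0-\bar y_0|}\big\rangle\le\sup_s\,(p|\lambda|\eta s-s^2)=\tfrac14p^2\eta^2\lambda^2 .$$

Differences beyond the range of Eq. (23) do not contribute. They have probability at most $e^{-cL}$, while $y$ is bounded and $\langle e^{\lambda L|\bar y_0|}\rangle\le2e^{C_n\lambda^2L}$, so the Cauchy–Schwarz inequality removes them. A last application of Hölder's inequality, with $n\to\infty$ and $\eta\to0$, proves Eq. (5).

The excess mass in $l=\lfloor xL\rfloor$ sites is $L(y_l-y_0)$. The same argument gives for it

$$2\sum_{q\ne0}\frac{\bar a}{Dq^2}(1-\cos qx)=\frac{\bar a}{D}\,x(1-x).$$

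This is the Einstein relation of Refs. [3,7]. Finally, $\mathcal V(\tau)\simeq2\bar a\sqrt{\tau/\pi D}$ for small $\tau$, and $\mathcal V(\tau)\simeq2\bar a\tau$ for large $\tau$. Equation (5) therefore contains Eq. (1) and its whole finite-size crossover.

### D. Current fluctuation near criticality

Here the density is arbitrary and the dynamics is not conditioned on survival. Let $U=\langle u_i(T)\rangle$ and $W^2=\langle(u_i-\bar u)^2\rangle$, where $\bar u$ is the spatial mean. For lattice wave numbers $q\neq0$, Eq. (7) reads

$$(1-e^{\mathrm iq})\,\tilde u_q=\tilde Q_q-(1+e^{\mathrm iq})\,\tilde M_q .$$

We have $|1-e^{\mathrm iq}|\ge4/L$, $\langle|\tilde M_q|^2\rangle=LU/2$ and $\sum_{q\ne0}\cot^2(q/2)\le L^2/3$. Parseval's identity and the triangle inequality give $W\le\frac L4\langle Q^2\rangle^{1/2}+\sqrt{UL/6}$, which is Eq. (6).

In the other direction, $Q_i=h_i(0)-h_i(T)+2L^{-1}\sum_jM_j$. Hence

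$$\langle Q^2\rangle^{1/2}\le\Sigma(0)+\Sigma(T)+\sqrt{2U/L}. \tag{24}$$

Here $\Sigma^2=\langle h_i^2\rangle$ is half the variance of the mass in $l$ consecutive sites, averaged over $l=1,\dots,L$.

The rest of this section assumes the standard scaling at criticality,

$$U\sim W\sim L^\zeta,\qquad\zeta=z-\beta/\nu_\perp>1,\qquad T\sim L^z .$$

This is the interface scaling studied in Ref. [2]. Since $\zeta>1$, the term $\sqrt{UL}$ in Eq. (6) is negligible, and

$$\alpha z\ge2\zeta-2 . \tag{25}$$

Equation (2) gives instead $\alpha z=(\zeta-1/\nu_\perp)/2$. This violates Eq. (25) whenever $3\zeta+1/\nu_\perp>4$. That combination is about $4.8$ for the exponents used in Ref. [3], and $4.5$ for $\zeta=5/4$, $\nu_\perp=4/3$ [21,22].

With the scaling relation $1/\nu_\perp=2-\zeta$, which is equivalent to $z=2+(\beta-1)/\nu_\perp$ [7], Eq. (2) becomes $\alpha z=\zeta-1$. This is half of the bound (25). If the critical mass variance scales as $l^{2\zeta-2}$, as found by Wiese [23], then Eq. (24) supplies the matching upper bound, and

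$$\alpha=\frac{2(\zeta-1)}z=1-2\mu . \tag{26}$$

For $\zeta=5/4$ and the conjectured $z=10/7$ [21], we obtain $\alpha=7/20$ in place of $7/40$. The closure misses the term $u_i-u_{i+1}$ in Eq. (7), which is of order $L^{\zeta-1}$ on a surface with $\zeta>1$.

The data collapse reported in Ref. [3] has $\alpha z\approx0.297\times1.66\approx0.49$, close to $2\zeta-2=1/2$. Those rings are small, however, and the older effective exponents of Ref. [2] would give $2\zeta-2\approx0.86$. A decisive test would measure $W$ and $\langle Q^2\rangle$ in the same runs.

## III. Summary and conclusions

We have calculated current fluctuations in the conserved Manna sandpile without truncating the correlation hierarchy. At high density the heights obey an asymptotically closed equation, which yields the variance and the entire large-deviation function. At finite density above one, the linear closure follows the true profile with exponentially small failure probability. This establishes the $T^{1/2}$ law, its prefactor and the Einstein relation at the level of the scaled generating function. At criticality, an exact inequality shows that the prefactor cannot be continued by dimensional analysis if standard scaling holds.

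Three questions remain open here. We have not shown that $a'(\rho)$ is positive, nor that the ordinary variance converges at fixed density. Our proof of Eq. (5) also excludes $\rho_c<\rho\le1$, where frozen configurations coexist with active ones.

## Appendix A: Activity as a function of density

### 1. Pure states

A *pure state* is a Manna process on $\mathbb Z$, defined for all real times, that has finite density $\rho$ and is invariant and ergodic under space-time shifts. Denote its activity by $a$. Every shift-invariant Manna process of finite density is a mixture of pure states, because invariant events are determined by the remote past. A pure state with $\rho>1$ has $a>0$. We need three further facts.

(i) *The spatial average of $m$ equals $\rho$ almost surely.* It is conserved in time, and so is invariant under all shifts.

(ii) *For fixed $\sigma$, $\max_{|x|\le\ell}|u_x(\sigma\ell^2)-a\sigma\ell^2|=o(\ell^2)$ in probability.* By the ergodic theorem, $u_x(t)/t$ has a limit. Mass balance makes this limit harmonic in $x$. Being bounded, it is constant, and so equals $a$.

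For uniformity in $x$, note that all partial sums of $M_x$ over the box are $o(\ell^2)$, by Bernstein's inequality. Two currents in the box differ by at most its initial plus final mass, which is $O(\ell)$. Their sum is $O(\ell^2)$ by Eq. (7), so each is $O(\ell)$. Equation (7) then makes $u_x/\ell^2$ equicontinuous in $x/\ell$.

(iii) *$\langle(m-\rho)\hat a\rangle=3a/2$.* Put $z_i=H_i-\rho i$, and consider the bounded local function

$$F=\sum_{i,j}\chi(i/\ell)\chi(j/\ell)\,\varphi\big((z_i-z_j)/\ell\big).$$

Here $\chi\ge0$ and the even function $\varphi$ are smooth with compact support, and $\varphi(x)=x^2$ near zero. By (i), all the arguments of $\varphi$ tend to zero in probability. Equation (8) then gives

$$\mathcal LF=\frac2{\ell^2}\sum_{i,j}\chi(i/\ell)\chi(j/\ell)\,\hat a_i[3-2(m_i-\rho)]+o(1).$$

Also, $|\mathcal LF|$ is bounded by a constant times one plus the average mass in the box, which is uniformly integrable. Letting $\ell\to\infty$ in $\langle\mathcal LF\rangle=0$ proves (iii).

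For real $r$ and $b\le1$, define the single-site function

$$\Xi_{r,b}=(m-r)(\hat a-b)-\tfrac32\hat a .$$

It equals $(1-b)m$ plus a bounded function, so it is bounded below. By (iii), in a pure state

$$\langle\Xi_{r,b}\rangle=(\rho-r)(a-b). \tag{A1}$$

By Eq. (10), the same formula holds on the ring up to $O(1/L)$.

### 2. Comparison of two pure states

*If $\rho_1<\rho_2$ and $a_2>0$, then $a_1\le a_2$.*

Suppose that $a_1>a_2$, and set $\delta=\rho_2-\rho_1$. Realize each process with Poisson clocks and with a stack of independent values of $\xi$ at each site. Let $R_x^j(n)$ and $\bar R^j_x(n)$ be the numbers sent right and left by the first $n$ entries at $x$ in system $j$. Take $H_0^j(0)=0$.

We first construct integers $v_x^j$, for $|x|\le\ell$, such that

$$\bar R^1_{x+1}(v^1_{x+1})-\bar R^2_{x+1}(v^2_{x+1})=H_x^2(0)-H_x^1(0)+R_x^1(v_x^1)-R_x^2(v_x^2). \tag{A2}$$

By Eq. (A2), formally toppling every site $v_x^j$ times gives the same masses in both systems for $|x|<\ell$.

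Start with $v^2_{-\ell}=0$ and $v^1_{-\ell}=\lfloor9\delta\ell^2/16\rfloor$. Given the values at $x$, read the two stacks at $x+1$ from the bottom. Read from stack 1 when the left side of Eq. (A2) is too small, and from stack 2 when it is too large. Stop at equality. Then give the two stacks the same unread remainder. Since the reading rule does not look ahead, each system separately has the correct law.

If the right side of Eq. (A2) is nonnegative, stack 2 is read only when the excess is exactly one. Each such reading ends the procedure with probability $1/2$. With probability tending to one, this gives $v_x^2\le\sqrt\ell$ at all such sites.

The signed values of $\xi-1$, in the order read, form a martingale. With probability tending to one, it stays below $\ell^{7/4}$ in absolute value during its first $C\ell^3$ steps. By (i), $H_x^2(0)-H_x^1(0)=\delta x+o(\ell)$. Induction on $x$ now shows that the right side of Eq. (A2) stays positive, that each site needs $O(\ell^2)$ readings, and that

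$$v_x^1-v_x^2=\tfrac1{16}\delta\ell^2+\tfrac12\delta x^2+o(\ell^2). \tag{A3}$$

Let $t_0=\delta\ell^2/16$. Let the clocks of system 1 ring at time $t$ exactly when those of system 2 ring at $t+t_0$. Define

$$w^1_x(t)=u_x^1(t)-v_x^1,\qquad w^2_x(t)=u_x^2(t+t_0)-v_x^2 .$$

Since $a_2>0$, fact (ii) gives $w^1(0)\le0\le w^2(0)$ throughout the box, with probability tending to one.

The ordering $w^1\le w^2$ cannot fail first at an interior site. Just before such a failure at $x$, we would have $w_x^1=w_x^2\ge0$, with the neighbors still ordered. Equation (A2) and the common remainders then give $m_x^1\le m_x^2$. So system 2 topples at $x$ whenever system 1 does.

Choose $t_*$ so that $(a_1-a_2)t_*=\delta\ell^2/4$. By (ii) and Eq. (A3), the ordering holds at $x=\pm\ell$ up to time $t_*$. At the origin, however, $w^1_0(t_*)-w^2_0(t_*)\ge\delta\ell^2/8-o(\ell^2)$. This contradiction proves the claim.

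### 3. Consequences for the ring

Call a pair $(r,b)$, with $b\le1$, *admissible* if $(\rho-r)(a-b)\ge0$ for every pure state. By the comparison, the pair belonging to any pure state of density above one is admissible. So is $(1,a_*)$, where $a_*$ is the supremum of the activities of pure states with density at most one.

Take ring steady states with density tending to $r'>1$ and activity tending to $b'$. Along a subsequence they converge to a mixture of pure states. For admissible $(r,b)$, Fatou's lemma and Eq. (A1) give

$$(r'-r)(b'-b)=\lim\langle\Xi_{r,b}\rangle\ge0 .$$

Applied to the admissible pairs just listed, this shows that $(r',b')$ is itself admissible. Applied to two ring limits, it shows that $a(\cdot)$ is nondecreasing.

Now assume $0<D<\infty$. For $|r-\bar\rho|\le\kappa$, put $b=\bar a+D(r-\bar\rho)$. By Eq. (11), $b<1$ when $\kappa$ is small. We claim that every pure state satisfies

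$$(\rho-r)(a-b)\ge c\big[(r-\rho)_+^2+(a-b)^2\big]-\varepsilon(\kappa)\kappa^2, \tag{A4}$$

where $\varepsilon(\kappa)\to0$ as $\kappa\to0$.

Write $a-b=D(\rho-r)+e$. Admissibility of the ring limits gives $e=o(|\rho-\bar\rho|)$. Fix $\rho_0$ such that $|e|\le D|\rho-\bar\rho|/4$ for $|\rho-\bar\rho|\le\rho_0$. There are three cases.

- If $|\rho-\bar\rho|\le2\kappa$, then $e=o(\kappa)$.
- If $2\kappa<|\rho-\bar\rho|\le\rho_0$, then $|e|\le D|\rho-r|/2$.
- If $|\rho-\bar\rho|>\rho_0$, monotonicity bounds the left side of Eq. (A4) below by a positive constant, while the bracket is bounded.

Equation (A4) follows in each case.

## Appendix B: Energy inequality

### 1. Block estimate

Consider a block $\mathcal B$ of $k$ sites and duration $k$. Let $\rho_{\mathcal B}$, $a_{\mathcal B}$ and $\Xi_{\mathcal B}$ be the averages of $m$, $\hat a$ and $\Xi_{r,b}$ over it. Define

$$\Theta=\max_{|r-\bar\rho|\le\kappa}\Big\{c\big[(r-\rho_{\mathcal B})_+^2+(a_{\mathcal B}-b)^2\big]-\varepsilon\kappa^2-\Xi_{\mathcal B}\Big\}_+ .$$

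This is a bounded, continuous, convex function of the block averages of $m$, $\hat a$ and $\delta_{m,1}$.

The shift-invariant Manna processes with density at most $\bar\rho+1$ form a compact set. On it, $\langle\Theta\rangle$ is continuous. It decreases when $k$ doubles, by convexity. It tends to zero as $k\to\infty$, by the ergodic theorem and Eqs. (A1) and (A4). By Dini's theorem the convergence is uniform. Given $\eta'>0$, fix $k$ such that $\langle\Theta\rangle\le\eta'/2$ on the whole set.

On the ring, average $\Theta$ over all block positions in a fixed window of $\sigma$. We claim that this average exceeds $\eta'$ with probability less than $e^{-AL}$, for every $A$ and all large $L$.

Otherwise, condition on that event. The conditioned law has relative entropy at most $AL$, spread over a space-time volume of order $L^3$. By Girsanov's formula, its jump rates differ from the Manna rates by $o(1)$ on average. Seen from a uniformly chosen site and time, it therefore converges along a subsequence to a member of the compact set. That member has $\langle\Theta\rangle\ge\eta'$, which is impossible.

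We can thus let $k\to\infty$ slowly with $L$, keeping $k\le\ln L$, so that the average of $\Theta$ is $o(1)$ outside a superexponentially unlikely event. By the Poisson tail bound, we may also assume that no site topples more than $L/\sqrt{\ln L}$ times in any time interval of length $k$.

### 2. Evolution of the error

Put $Z=y-\bar y$, and define

$$r_i=\rho+L(\bar y_i-\bar y_{i-1}),\qquad b_i=\bar a+D(r_i-\bar\rho).$$

Then $Z$ has zero spatial mean, $Z_i-Z_{i-1}=(m_i-r_i)/L$, and

$$L\,dZ_i=\big[(\hat a_{i+1}-b_{i+1})-(\hat a_i-b_i)\big]dt-\big[(1-\Pi)\,d\mathcal N\big]_i .$$

For bounded predictable $f_i$, a toppling at $i$ changes $\sum_jf_j\mathcal N_j$ by an amount with mean square at most $2(f_i^2+f_{i-1}^2)$. Equation (12) therefore gives, for each $\theta>0$ and all final times,

$$L^{-2}\sum_i\int f_i\,d\mathcal N_i\le\theta\iint f^2+\frac{3s^2}\theta , \tag{B1}$$

except with probability $e^{-s^2L}$. A union bound allows every integer starting time in the window.

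Applied with $\theta=s$ to the solution of Eq. (22), Eq. (B1) gives $|r_i-\bar\rho|\le\kappa=C_ns$ throughout the window, except with probability $e^{-s^2L+o(L)}$. We stop all integrals if this bound fails. Until then, $Z$ is bounded, its downward slope is bounded, and so is its total variation. Moreover, $Z$, $r$ and $b$ change by $o(1)$ during a time $k$.

Let $\Phi$ be convex and three times continuously differentiable. Taylor expansion with Eq. (8) shows that $L^{-1}\sum_i\Phi(Z_i)$ has drift $L^{-1}\sum_iG_i+o(1)$ per unit $\sigma$, where

$$G_i=-L\,[\Phi'(Z_i)-\Phi'(Z_{i-1})](\hat a_i-b_i)+\tfrac34\hat a_i\,[\Phi''(Z_i)+\Phi''(Z_{i-1})].$$

The projection $\Pi$ changes the second-order term only by $O(n/L)$. The first-order martingale is that of Eq. (B1), with $f=-(1-\Pi)\Phi'(Z)$. The second-order martingale has jumps of size $O(L^{-3})$, and is $o(1)$ outside a superexponentially unlikely event.

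Let $\tilde Z$ be the sliding block average of $Z$, interpolated linearly in $x$. Then

$$\partial_x\tilde Z=\rho_{\mathcal B}-r+o(1),\qquad\|\tilde Z-Z\|_2=o(1),\qquad\max_i|Z_i|\le\|\tilde Z\|_\infty+o(1).$$

The last bound uses the bounded downward slope.

Always $G_i\le C$, since $m_i>r_i$ implies $\hat a_i=1\ge b_i$. Blocks with $\rho_{\mathcal B}>\sqrt L$ form a fraction $O(L^{-1/2})$ of all blocks, so they may be discarded from an upper bound. In each remaining block $Z$ is constant up to $o(1)$, and

$$G_i=-\Phi''(\tilde Z)\,\Xi_{r,b}(m_i)+o(1)(1+m_i).$$

Averaging over blocks and using the estimate on $\Theta$, we obtain, for all $\sigma_1<\sigma_2$ in the window,

$$
\begin{aligned}
\Big[\int\Phi(\tilde Z)\,dx\Big]_{\sigma_1}^{\sigma_2}&+c\iint\Phi''(\tilde Z)\big[(\partial_x\tilde Z)_-^2+(a_{\mathcal B}-b)^2\big]\\
&\le\theta\iint\big|(1-\Pi)\Phi'(\tilde Z)\big|^2+\frac{3s^2}\theta+\varepsilon\kappa^2\iint\Phi''(\tilde Z)+o(1).
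\end{aligned}\tag{B2}
$$

This holds for any finite list of pairs $(\Phi,\theta)$, outside an event of probability $e^{-s^2L+o(L)}$. The list may also grow slowly with $L$.

## Appendix C: Proof of Eq. (23)

### 1. Mean-square estimate

On the ring, the total variation of $\tilde Z$ is $2\int(\partial_x\tilde Z)_-$. Since $\tilde Z$ has zero mean, it follows that

$$\|\tilde Z\|_\infty\le\|(\partial_x\tilde Z)_-\|_2,\qquad\|(1-\Pi)\tilde Z\|_2^2\le\frac1{2n}\|(\partial_x\tilde Z)_-\|_2^2 .$$

Take $\Phi=Z^2/2$ and $\theta=cn$ in Eq. (B2). On any interval of length at most one,

$$\tfrac12\big[\|\tilde Z\|_2^2\big]_{\sigma_1}^{\sigma_2}+\frac c2\int\|\tilde Z\|_\infty^2\,d\sigma+c\iint(a_{\mathcal B}-b)^2\le\delta s^2, \tag{C1}$$

where $\delta=3/(cn)+C_n^2\varepsilon(C_ns)+o(1)$. We can make $\delta$ as small as we wish by choosing $n$ large and then $s$ small.

In each unit interval, choose a time at which $\|\tilde Z\|_2^2$ does not exceed its average. Applying Eq. (C1) to the whole interval, and again from that time onward, gives

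$$(1+c)\|\tilde Z(\sigma+1)\|_2^2\le\|\tilde Z(\sigma)\|_2^2+C\delta s^2 .$$

Since $\tilde Z$ is bounded, a sufficiently long window gives $\|\tilde Z(-1)\|_2^2\le C\delta s^2$. Hence, on $[-1,0]$,

$$\int\|\tilde Z\|_\infty^2\,d\sigma+\iint(a_{\mathcal B}-b)^2\le C\delta s^2 . \tag{C2}$$

As $|b-\bar a|\le D\kappa$, this proves the statement about the activity made after Eq. (23).

### 2. Uniform estimate

We finish with De Giorgi's level-set argument. By Eq. (C2), for small $\delta$ there is a time $\sigma_1\in[-1,0]$ at which $\|\tilde Z\|_\infty\le h_0=\eta s/2$.

For $h\ge h_0$, take $\Phi=(Z-h)_+^4$ and put $w=(\tilde Z-h)_+^2$. Along any sequence of nonexceptional trajectories, let $E_h$ be the upper limit of

$$\sup_{\sigma_1\le\sigma\le0}\|w\|_2^2+\int_{\sigma_1}^0\|(\partial_xw)_-\|_2^2\,d\sigma .$$

Let $A_h\le1$ be the upper limit of the space-time measure of $\{\tilde Z>h\}$ in that interval. Because the list in Eq. (B2) may grow, all rational $h$ and $\theta$ are available.

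At every time, $w$ vanishes somewhere on the ring. Thus $\|w\|_\infty^2\le2\|w\|_2\|(\partial_xw)_-\|_2$, which gives $\limsup\iint w^6\le4E_h^3$.

Now $\Phi'^2=16w^3$, $\Phi''=12w$ and $\varepsilon\kappa^2\le s^2$. Equation (B2) and Hölder's inequality give

$$E_h\le C\Big[\theta E_h^{3/2}A_h^{1/2}+\frac{s^2}\theta+s^2E_h^{1/2}A_h^{5/6}\Big].$$

Optimizing over $\theta$ yields $E_h\le Cs^4A_h$, with $C$ independent of $n$ and $s$. Therefore, for $h'>h\ge h_0$,

$$(h'-h)^{12}A_{h'}\le4E_h^3\le Cs^{12}A_h^3 .$$

Stampacchia's lemma [24] states that a nonincreasing function satisfying $A_{h'}\le C_0(h'-h)^{-12}A_h^3$ vanishes at $h_0+d$, where $d^{12}=2^{18}C_0A_{h_0}^2$.

Equation (C2) gives $A_{h_0}\le C\delta/\eta^2$. Hence $d\le Cs(\delta/\eta^2)^{1/6}$, which is less than $\eta s/4$ for small $\delta$. It follows that $E_h=0$ at some level $h\le3\eta s/4$. Since the downward slope is bounded, $\max_x\tilde Z(x,0)\le3\eta s/4+o(1)$.

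The same argument with $\Phi=(-Z-h)_+^4$, in which $(\partial_xw)_+$ replaces $(\partial_xw)_-$, bounds the minimum. This proves Eq. (23).
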